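\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hp}{\mathscr{H}}
\newcommand{\Hd}{\mathscr{H}^{\dagger}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Cp}{\mathscr{C}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
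\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\br}{br}

\begin{document}
\title{The Cox rings of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14E30, 14C20, 13A50}

\begin{abstract}
We determine when the Hurwitz space of smooth degree $k$, genus $g$ covers of $\pp^1$ has a finitely generated Cox ring. This happens exactly when the space is affine, namely for $k=2$, for $g\leq 1$, and for $(k,g)=(3,2)$. After dividing by the automorphisms of the target, finite generation still fails for all but at most eight pairs with $k\geq 4$ and $g\geq 2$. Whenever it fails, no compactification of the Hurwitz space is a Mori dream space.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Hd_{k,g}$ be the stack of degree $k$ morphisms from smooth, connected, projective curves of genus $g$ to $\pp^1$, and let $\Hp_{k,g}=[\Hd_{k,g}/\PGL_2]$. We work over $\cc$ and allow arbitrary branching. These spaces have many modular compactifications. Deopurkar proposed to study their Mori theory \cite{D1}, and described a Mori chamber decomposition for trigonal curves with a marked unramified fiber \cite{D2}. Patel found extremal rays of the effective cone for $k\leq 5$ \cite{Pa}. A basic question for this program is whether a Hurwitz space has \emph{some} compactification that is a Mori dream space in the sense of Hu--Keel \cite{HK}.

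There is a necessary condition that does not involve a boundary. For line bundles $L_1,\ldots,L_r$ on an integral normal variety or stack $X$, with $r\geq 0$, put
\[
R(X;L_1,\ldots,L_r):=\bigoplus_{m\in\zz^r}H^0(X,L_1^{m_1}\otimes\cdots\otimes L_r^{m_r}).
\]
We call $X$ \emph{Cox finite} if all these $\cc$-algebras are finitely generated. When $\Pic(X)$ is finitely generated, this says that the Cox ring of $X$ is finitely generated. Every open subset of a Mori dream space is Cox finite.

Several standard compactifications are known not to be Mori dream spaces. For $\overline{M}_{g,n}$ with $g\geq 3$ and $n\geq 1$, this follows from work of Keel \cite{Ke}. For $\overline{M}_{0,n}$, it is due to Castravet--Tevelev when $n$ is large \cite{CT} and to Braun when $n\geq 7$ \cite{Br}. By Okawa \cite{Ok}, the same then holds for the spaces of admissible covers with ordered branch points that map onto these $\overline{M}_{0,n}$. Such results concern a particular boundary. For example, $M_{0,n}$ is an open subset of projective space, and the locus of simply branched covers is affine. We know of no earlier example of a Hurwitz space that is not Cox finite. The closest results are those of Artebani--Laface--Pirola on section rings of symmetric squares of curves \cite{ALP}, and of Arbarello--Mondello on the non-affineness of Weierstrass strata \cite{AM}.

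Our main theorem decides finite generation for $\Hd_{k,g}$ in every degree and genus.

\begin{thm}\label{main}
For $k\geq 2$ and $g\geq 0$, the following are equivalent.
\begin{enumerate}
\item The stack $\Hd_{k,g}$ is Cox finite.
\item The coarse space of $\Hd_{k,g}$ is affine.
\item We have $k=2$, or $g\leq 1$, or $(k,g)=(3,2)$.
\end{enumerate}
\end{thm}

The section rings of $\Hp_{k,g}$ are rings of $\PGL_2$-invariants in those of $\Hd_{k,g}$, so they could still be finitely generated. In degree at least $4$, they almost never are.

\begin{thm}\label{quot}
The stack $\Hp_{k,g}$ is not Cox finite in the following cases:
\begin{enumerate}
\item $k=4$ and $g\geq 4$;
\item $k\geq 5$, $g\geq 2$, and $k+g\geq 10$.
\end{enumerate}
\end{thm}

\begin{rem}
Unlike Theorem \ref{main}, this is not a complete classification. It omits eight pairs with $k\geq 4$ and $g\geq 2$, and we do not decide whether $\Hp_{3,g}$ is Cox finite for large $g$.
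\end{rem}

We call an open subset \emph{big} if its complement has codimension at least $2$.

\begin{cor}\label{mds}
Let $X$ be either $\Hd_{k,g}$ with $k\geq 3$, $g\geq 2$ and $(k,g)\neq(3,2)$, or one of the stacks in Theorem \ref{quot}.
\begin{enumerate}
\item No big open subset of the coarse space of $X$ is isomorphic to an open subset of a Mori dream space. In particular, no compactification is a Mori dream space or is of Fano type.
\item No big open substack of $X$ is isomorphic to an open substack of $[V/G]$, with $V$ a smooth affine variety and $G$ a reductive group.
\end{enumerate}
\end{cor}

Part (2) shows that the description of double covers by binary forms has no reductive analogue in these cases. The non-reductive description of triple covers leads to a classical family of counterexamples to Hilbert's fourteenth problem. (For an earlier counterexample with the same group, see \cite{H14}.)

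\begin{cor}\label{h14}
Let $V_n$ be the space of forms of degree $n$ in $x,y,z$ that have degree at most $3$ in $z$. Let $(a,b)\in\Ga^2$ act by $z\mapsto z+ax+by$. For every $n\geq 4$, the ring $\cc[V_n]^{\Ga^2}$ is not finitely generated.
\end{cor}

The proofs locate, at the boundary of Hurwitz space, three classical sources of infinite generation. In degree $3$, we find a first order obstruction along a curve, in the spirit of Keel's example \cite[Section 3]{Ke}. In degree $4$, we find a non-torsion line bundle of degree zero, as in the examples of Rees \cite{Rees} and Zariski \cite{Za}. In higher degree, we find a non-split extension of trivial bundles, as in Serre's example \cite[Chapter VI, Section 3]{Ha}.

Section \ref{hurwitz} treats the affine cases and describes the divisor of pencils with a base point. Section \ref{rings} gives a criterion that covers all three situations above, and deduces Corollary \ref{mds} from the theorems. In Section \ref{trigonal}, we prove Theorem \ref{main} for $k=3$, and from it Corollary \ref{h14}. The case $k=4$ of both theorems is in Section \ref{tetragonal}, and the case $k\geq 5$ is in Section \ref{pentagonal}.

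\section{Hurwitz stacks}\label{hurwitz}
Put $b=2g+2k-2$. The stack $\Hd_{k,g}$ is a smooth, separated, irreducible Deligne--Mumford stack of dimension $b$. The branch divisor defines a quasi-finite morphism
\[
\br:\Hd_{k,g}\longrightarrow \Sym^b\pp^1=\pp^b.
\]
The coarse space $H^\dagger_{k,g}$ is thus a normal quasi-projective variety, and it has finite quotient singularities. Over the reduced divisors, it is a finite covering space \cite{Fu}. We write $\M_g$ for the stack of smooth curves, $M_g$ for its coarse space, $\Cp\to\M_g$ for the universal curve, and $\omega$ for the relative canonical bundle. We often write line bundles additively.

\subsection{The affine cases}
\begin{lem}\label{affine}
If $k=2$, or $g\leq 1$, or $(k,g)=(3,2)$, then $H^\dagger_{k,g}$ is affine.
\end{lem}
\begin{proof}
For $k=2$, it is the complement of the discriminant in $\pp^b$. For $g=0$, it is the quotient by $\PGL_2$ of the complement of the resultant in $\pp^{2k+1}$.

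For $g=1$, choosing a point $o$ with $\alpha^*\O(1)\cong\O(ko)$ and a level $3$ structure gives a finite cover of the stack of covers $\alpha$. This finite cover parametrizes pairs of sections of $\O(ko)$ with no common zero, up to scaling. It is the complement of a relatively ample divisor, the resultant, in a projective bundle over an affine modular curve. Hence it is affine, and so is $H^\dagger_{k,1}$ by Chevalley's theorem.

On a curve $C$ of genus $2$, the base point free pencils of degree $3$ correspond to the points of $\Pic^3(C)$ outside the theta divisor $K_C+C$. Since $M_2$ is affine, so is the coarse space of $\Hp_{3,2}$. The morphism $\Hd_{3,2}\to\Hp_{3,2}$ is affine, which finishes the proof.
\end{proof}

\subsection{Pencils with a base point}
Assume $g\geq 3$ and $2\leq k\leq 4$. Let $\G_k\to\M_g$ be the stack of pencils of degree $k$. Its points are triples $(C,L,S)$, where $L$ has degree $k$ and $S\subseteq H^0(C,L)$ has dimension $2$. It is projective over $\M_g$, and it is smooth of dimension $2g+2k-5$ \cite[Chapter XXI, Proposition 6.8]{ACG}. The base point free pencils form the open substack $\Hp_{k,g}$.

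For $k=3,4$, the complement of $\Hp_{k,g}$ is the image of the finite morphism
\begin{equation}\label{add}
\Cp\times_{\M_g}\G_{k-1}\longrightarrow\G_k
\end{equation}
that adds a base point. Counting dimensions, $\Hp_{k,g}$ is dense in $\G_k$, so $\G_k$ is irreducible. The complement is an irreducible divisor $D$, to which we give the reduced structure. Let $D^\circ\subseteq D$ be the open locus where the base scheme is one reduced point. If $C$ has a base point free pencil of degree $k-1$, with line bundle $A$, then adding a variable point $p\in C$ traces out a curve
\[
\Gamma_A\cong C
\]
in $D^\circ$.

\begin{lem}\label{bp}
Let $k=3$ or $4$.
\begin{enumerate}
\item The morphism \eqref{add} identifies the universal curve over $\Hp_{k-1,g}$ with $D^\circ$. In particular, $D^\circ$ is smooth and is fibered by the curves $\Gamma_A$. We have
\[\O(D)|_{\Gamma_A}=2A-K_C.\]
\item There is a line bundle $\xi$ on $\G_k$ that is ample on the fibers of $\G_k\to\M_g$ and satisfies $\xi|_{\Gamma_A}=2K_C$.
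\end{enumerate}
\end{lem}
\begin{proof}
\'Etale locally on $\M_g$, there is a universal pair $(L,S)$. It is unique up to twisting both members by a line bundle from $\G_k$. Over $\Gamma_A$, we may take $S$ to be trivial and $L=\mathrm{pr}_1^*A\otimes\O(\Delta)$ on $C\times C$, where $\Delta$ is the diagonal.

(1) The universal base scheme in $\Cp\times_{\M_g}\G_k$ is the zero scheme of the evaluation section of $S^\vee\otimes L$. Subtracting the base point identifies this zero scheme with $\Cp\times_{\M_g}\G_{k-1}$. It is therefore smooth of codimension $2$, with normal bundle $S^\vee\otimes L$. Its projection to $\G_k$ is \eqref{add}. The fibers of this finite morphism over $D^\circ$ have length one, so it is a closed embedding there. Comparing normal bundles gives
\[
\O(D)|_{D^\circ}=\det S^\vee\otimes L^2\otimes\omega.
\]
On $\Gamma_A$, the right side is $2(A-K_C)+K_C$.

(2) The bundle $N=L^2\otimes\det S^\vee$ does not depend on the choice of $(L,S)$, so it is defined on $\Cp\times_{\M_g}\G_k$. Let $\xi$ be the Deligne pairing $\langle N,\omega\rangle$. Let $F$ be the fiber of $\G_k$ over $C$. For any canonical divisor $\sum q_i$ on $C$, we have
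\[
\xi|_F\cong\bigotimes_i N|_{\{q_i\}\times F}.
\]
Restricting to $\Gamma_A$ gives $2K_C$.

The Wronskian is a section of $N\otimes\omega$ whose restriction to each curve is nonzero. For any given pencil, we can choose the $q_i$ away from the zeros of its Wronskian. Hence $\xi|_F$ is globally generated. Suppose it has degree zero on a complete integral curve in $F$. Along this curve the Wronskian divisor is constant, so the class of $2L$ is constant, and so is that of $L$. The curve then lies in the Grassmannian of pencils in $H^0(C,L)$. There, $\xi$ is a positive multiple of the Pl\"ucker bundle, a contradiction. Thus $\xi|_F$ is ample.
\end{proof}

\section{Section rings}\label{rings}
In this section, stacks are integral, normal and of finite type over $\cc$ unless they arise as fiber products. We abbreviate $R(X;L_1,\ldots,L_r)$ to $R(X;L_\bullet)$. It is the ring of functions on the associated $\Gm^r$-torsor.

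\subsection{Covers and open subsets}
The following facts are standard.

\begin{lem}\label{basic}
\begin{enumerate}
\item Finite generation of $R(X;L_\bullet)$ is unchanged if we replace the $L_i$ by positive powers, or pull them back to a connected finite \'etale cover. In particular, a separated Deligne--Mumford stack is Cox finite if and only if its coarse space is.
\item Let $X$ be a smooth stack or a $\qq$-factorial variety, and let $U\subseteq X$ be open and nonempty. If $X$ is Cox finite, then so is $U$. The converse holds if $U$ is big.
\item Mori dream spaces are Cox finite. So are the stacks $[V/G]$, with $V$ a normal affine variety and $G$ reductive (possibly trivial).
\end{enumerate}
\end{lem}
\begin{proof}
(1) If a finite group acts on a domain over $\cc$, the domain is finitely generated if and only if its ring of invariants is. One direction is Noether's theorem, and the other is the finiteness of integral closure. Apply this to the grading action of a group of roots of unity, or to the Galois closure of the cover. For the last claim, note that a power of each line bundle descends to the coarse space.

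(2) After taking powers, line bundles $L_i$ on $U$ extend to $X$. Choose an effective Cartier divisor $E$ whose support is the codimension one part of $X\smallsetminus U$. Then $R(U;L_\bullet)$ is a quotient of $R(X;L_\bullet,\O(E))$. If $U$ is big, then $R(X;L_\bullet)=R(U;L_\bullet)$.

(3) On a Mori dream space, $R(X;M_\bullet)$ is finitely generated for a basis $M_\bullet$ of $\Pic(X)\otimes\qq$ \cite[Proposition 2.9]{HK}. After taking powers, the $L_i$ are integral combinations of the $M_j$. Then $R(X;L_\bullet)$ is the degree zero part of $R(X;M_\bullet)[t_1^{\pm1},\ldots,t_r^{\pm1}]$, where $t_i$ has degree $-L_i$. A $\Gm^r$-torsor over $[V/G]$ is the quotient of an affine variety by $G$, so its ring of functions is finitely generated.
\end{proof}

Together with Lemma \ref{affine}, this proves (3) $\Rightarrow$ (2) $\Rightarrow$ (1) in Theorem \ref{main}. What remains of that theorem is to show that $\Hd_{k,g}$ is not Cox finite when $k\geq3$, $g\geq 2$ and $(k,g)\neq(3,2)$.

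\begin{proof}[Proof of Corollary \ref{mds}, assuming the theorems]
By Lemma \ref{basic}, an isomorphism of either kind would make $X$ Cox finite. A projective variety of Fano type has a small $\qq$-factorialization, which is a Mori dream space \cite{BCHM}.
\end{proof}

Let $g\geq 2$, and let $M^\circ\subseteq M_g$ be open and affine. Its preimage $B_0$ in the moduli space of curves with level $3$ structure is a smooth affine variety. A \emph{chart over $M^\circ$} is an irreducible affine variety $B$, \'etale over $B_0$, on which the universal curve has a section. Every curve occurs in some chart. For a stack $X$ over $\M_g$, we write $X_B=X\times_{\M_g}B$.

\begin{lem}\label{chart}
Let $X$ be a smooth stack with a morphism to $\M_g$, and let $X^\circ$ be the preimage of $M^\circ$. If $R(X^\circ;L_\bullet)$ is finitely generated, then so is $R(X_B;L_\bullet)$ for every chart $B$ over $M^\circ$. This applies whenever $X$ is Cox finite.
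\end{lem}
\begin{proof}
Apply Lemma \ref{basic}(1) to each component of $X_{B_0}$, and then use flat base change along $B\to B_0$. The last sentence follows from Lemma \ref{basic}(2).
\end{proof}

\subsection{A criterion for infinite generation}
The following is a relative form of Zariski's argument \cite{Za}. We fix these data:
\begin{itemize}
\item a smooth irreducible variety $Y$, projective over an affine variety $B$;
\item a reduced divisor $D\subset Y$, with complement $U$;
\item a smooth, irreducible, open subset $D^\circ\subseteq D$ that is the total space of a smooth proper family of connected curves;
\item a member $\Gamma$ of this family that lies in a fiber $F$ of $Y\to B$;
\item line bundles $L_1,\ldots,L_r$ on $Y$.
\end{itemize}
Let $\Lambda$ be the free abelian group on $L_1,\ldots,L_r,D$. Its elements define line bundles on $Y$.

\begin{prop}\label{crit}
Suppose there are $P,Q\in\Lambda$ and a homomorphism $\chi:\Lambda\to\zz$ with the following properties.
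\begin{enumerate}
\item[(a)] The bundle $P|_F$ is nef, $Q|_F$ is ample, $P\cdot\Gamma=0$, and $\chi(P)>0$.
\item[(b)] We have $D\cdot\Gamma\leq 0$ and $\chi(D)\geq 0$.
\item[(c)] If $M\in\Lambda$ satisfies $M\cdot\Gamma=0$ and has a section over $U\cup D^\circ$ that does not vanish identically on $D^\circ$, then $\chi(M)=0$.
\end{enumerate}
Then $R(U;L_\bullet)$ is not finitely generated.
\end{prop}
\begin{proof}
Let $s$ be a nonzero homogeneous element of $R(U;L_\bullet)$, of degree $M$. Write $v(s)$ for its order along $D^\circ$, and put
\[
[s]:=M-v(s)D\in\Lambda.
\]
Then $s$ gives a section of $[s]$ over $U\cup D^\circ$ that is nonzero on a general member of the family. Hence $[s]\cdot\Gamma\geq 0$. If equality holds, then $\chi([s])=0$ by (c).

Suppose the ring has finitely many homogeneous generators $s_i$. For small $\epsilon>0$, the linear form
\[
\ell(M):=M\cdot\Gamma-\epsilon\chi(M)
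\]
is nonnegative on every $[s_i]$. By (b), we also have $\ell(D)\leq 0$. A nonzero homogeneous element $s$ is a linear combination of monomials in the $s_i$ of the same degree. One such monomial $s'$ has $v(s')\leq v(s)$. Since $[\,\cdot\,]$ takes products to sums,
\begin{equation}\label{pos}
\ell([s])=\ell([s'])-(v(s)-v(s'))\,\ell(D)\geq 0.
\end{equation}

On the other hand, $\ell(P)<0$, so $\ell(mP+Q)<0$ for some $m>0$. The bundle $mP+Q$ is ample on $F$, and hence is relatively ample near the image of $F$ in $B$. Because $B$ is affine, a positive multiple $n(mP+Q)$ has a section on $Y$ that is nonzero at a point of $\Gamma$. Its restriction to $U$ is a homogeneous element $s$ with $[s]=n(mP+Q)$. This contradicts \eqref{pos}.
\end{proof}

\section{Trigonal}\label{trigonal}
Let $g\geq 3$, and fix a chart $B$ containing a hyperelliptic curve. A pencil of degree $2$ has no base points, so the divisor $D\subset(\G_3)_B$ equals $D^\circ$. Moreover, every pencil of degree $3$ on a hyperelliptic curve is the $g^1_2$ plus a base point. Thus $D$ is, as a set, the preimage of the hyperelliptic locus in $B$.

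\subsection{Functions near the hyperelliptic divisor}
Let $G^\dagger\to(\G_3)_B$ be the $\PGL_2$-torsor of bases $(s_0,s_1)$ of the pencil, taken up to scaling. A point of $G^\dagger$ determines a rational function $x=s_1/s_0$. The preimage $D^\dagger$ of $D$ has complement $(\Hd_{3,g})_B$. By Lemma \ref{bp}, $D^\dagger$ is the universal curve over
\[
Z:=(\Hd_{2,g})_B.
\]
If $\varphi$ is a holomorphic function on a neighborhood in $G^\dagger$ of a fiber $\Gamma$ of $D^\dagger\to Z$, then near $\Gamma$ the restriction $\varphi|_{D^\dagger}$ is pulled back from a local function $\varphi_0$ on $Z$. The main point of this section is that not every $\varphi_0$ occurs.

\begin{lem}\label{res}
The differential $d\varphi_0$ vanishes on the tangent spaces to the $\PGL_2$-orbits in $Z$.
\end{lem}
\begin{proof}
Let $\Gamma\cong C$ be the fiber over a double cover $x:C\to\pp^1$, and put $A=x^*\O(1)$. Let $w_1,\ldots,w_{2g+2}$ be the ramification points, and put $e_i=x(w_i)$. By continuity, we may assume that all $e_i$ are finite. They are local coordinates on $Z$.

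Consider a point $p\in\Gamma$ other than $w_i$. The corresponding pencil has no base point at $w_i$, so the nondegenerate critical point $w_i$ of $x$ persists at nearby points of $G^\dagger$. Its critical value is a holomorphic function $\tilde e_i$ near $\Gamma\smallsetminus\{w_i\}$, equal to $e_i$ on $D^\dagger$. Therefore
\[
\psi:=\varphi-\varphi_0(\tilde e_1,\ldots,\tilde e_{2g+2})
\]
vanishes on $D^\dagger$ where it is defined. Its first order term is a section $\bar\psi$, over $\Gamma\smallsetminus\{w_1,\ldots,w_{2g+2}\}$, of
\[
\O(-D^\dagger)|_\Gamma=K_C-2A.
\]

We compute its polar part at $w_i$. Work in a neighborhood in $G^\dagger$ of the point $w_i\in\Gamma$, and let $u$ be a fiber coordinate on the universal curve near $w_i$. Since $e_i\neq\infty$, the section $s_0$ has a single simple zero there, say at $u=r$. Hence
\[
x=f(u)+\frac{\epsilon}{u-r},
\]
where $r$ and $\epsilon$ are holomorphic functions of the parameters, and $f$ is holomorphic in $u$ and the parameters. The base scheme is given by $u-r=\epsilon=0$. By the proof of Lemma \ref{bp}(1), $\epsilon$ is a local equation for $D^\dagger$.

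Translate $u$ by a function of the parameters so that the critical point of $f$ is $u=0$. On $D^\dagger$, we have $f(0)=e_i$, and $r$ is the position of the base point. Thus $r$ restricts to a local coordinate on $\Gamma$ centered at $w_i$. Where $r\neq0$, the critical value of $x$ satisfies
\[
\tilde e_i\equiv f(0)-\frac{\epsilon}{r}\pmod{\epsilon^2}.
\]
The functions $f(0)$ and $\tilde e_j$ for $j\neq i$ are holomorphic at $w_i\in\Gamma$. It follows that
\[
\bar\psi=\frac{\partial\varphi_0}{\partial e_i}\cdot\frac{\epsilon}{r}+(\text{a holomorphic section}).
\]

A polynomial $q$ of degree at most $2$ defines a section of $2A$, and $q\bar\psi$ is then a meromorphic $1$-form on $\Gamma$. The residue theorem gives
\begin{equation}\label{three}
\sum_{i=1}^{2g+2}c_i\,q(e_i)\,\frac{\partial\varphi_0}{\partial e_i}=0,
\end{equation}
with nonzero constants $c_i$ that depend on neither $\varphi$ nor $q$. These are three independent linear conditions on the covector $d\varphi_0$. They define a subspace of dimension $2g-1$.

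Finally, we may take $\varphi$ to be pulled back from $B$. The stack $Z$ is a $\PGL_2$-torsor over the hyperelliptic locus, which is smooth and closed in $B$. So the covectors obtained in this way fill the annihilator of the tangent space to the orbit. This annihilator also has dimension $2g-1$, and must therefore be the subspace defined by \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $k=3$]
Let $Y'=(G^\dagger\times\pp^1)/\PGL_2$ be the associated $\pp^1$-bundle over $(\G_3)_B$, and let $\tau$ be its relative tangent bundle. The torsor of nonzero vectors in $\tau$ is $G^\dagger/\Ga$, where $\Ga\subset\PGL_2$ is a maximal unipotent subgroup. Writing $U'\subset Y'$ for the preimage of $(\Hp_{3,g})_B$, we get
\[
R(U';\tau,\xi)=R((\Hd_{3,g})_B;\xi)^{\Ga}.
\]
If a reductive group acts rationally on a finitely generated algebra, the invariants of a maximal unipotent subgroup are finitely generated \cite[Theorem 9.4]{Gr}. Suppose $\Hd_{3,g}$ is Cox finite. By Lemma \ref{chart}, the ring $R(U';\tau,\xi)$ is then finitely generated, and so is its degree zero part $R(U';\tau)$.

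Choose a hyperelliptic curve $C$ in $B$. The reduced fiber $F$ of $Y'$ over it is $C\times\pp^1$. Let $Y$ be the component of $Y'$ containing $F$. We again write $D$ for the preimage of the base point divisor in $Y$, and take $D^\circ$ to be its component containing $F$. It is fibered by curves of the form $\Gamma=C\times\{t\}$, with
\[
\tau\cdot\Gamma=0,\qquad \xi\cdot\Gamma=4g-4,\qquad D\cdot\Gamma=6-2g.
\]

We claim that for $a\neq0$, every section of $a\tau$ over $U\cup D^\circ$ vanishes on $D^\circ$. For $a<0$ there are no nonzero sections. For $a>0$, a section is an equivariant map from an open subset of $G^\dagger$ to $H^0(\pp^1,\O(2a))$. By Lemma \ref{res}, this map is constant on each orbit in $D^\dagger$. Its values there are thus invariant vectors, and so are zero. This proves the claim.

If $g\geq4$, apply Proposition \ref{crit} with $\Lambda=\zz\tau\oplus\zz D$, $P=\tau$, $Q=\tau-D$, and $\chi$ the coefficient of $\tau$. Conditions (a) and (b) are clear. The classes of degree zero on $\Gamma$ are the multiples of $\tau$, so (c) is the claim. Hence $R(U;\tau)$ is not finitely generated. It is a quotient of $R(U';\tau)$, a contradiction.

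If $g=3$, take $\Lambda=\zz\tau\oplus\zz\xi\oplus\zz D$, $P=\tau$, $Q=\tau+\xi$, and again let $\chi$ be the coefficient of $\tau$. The classes of degree zero on $\Gamma$ are now $a\tau+nD$. The hyperelliptic locus is a divisor in $B$, which we may assume is principal. So a positive multiple of $D$ is trivial on $U\cup D^\circ$, and (c) follows by applying the claim to a power of the given section. Thus $R(U;\tau,\xi)$ is not finitely generated, which is again a contradiction.
\end{proof}

\subsection{Invariants of plane curves}
\begin{proof}[Proof of Corollary \ref{h14}]
Put $g=2n-5\geq3$. By Miranda \cite{Mi}, a triple cover of genus $g$ is given by a rank $2$ bundle $E$ of degree $g+2$ on $\pp^1$ and a section of $\Sym^3E\otimes\det E^\vee$. This realizes $\Hd_{3,g}$ as an open substack of a vector bundle over an open substack of the stack of such $E$; see \cite{BV} and \cite[Section 4]{CL}. Since $g+2$ is odd, every splitting type other than
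\[
E=\O(n-2)\oplus\O(n-1)
\]
has $h^1(\End E)\geq2$, and so occurs in codimension at least $2$. For this balanced $E$, the space of sections is $V_n$, and $\Aut(E)=\Ga^2\rtimes\Gm^2$, with $\Ga^2$ acting as in the statement. Thus a big open substack of $\Hd_{3,g}$ is open in $[V_n/\Aut(E)]$.

Line bundles on this quotient come from characters of $\Gm^2$. Its section rings therefore have the form
\[
\left(\cc[V_n]^{\Ga^2}[t_1^{\pm1},\ldots,t_r^{\pm1}]\right)^{\Gm^2}.
\]
If $\cc[V_n]^{\Ga^2}$ were finitely generated, the quotient would be Cox finite. By Lemma \ref{basic}(2), so would $\Hd_{3,g}$.
\end{proof}

\section{Tetragonal}\label{tetragonal}
\subsection{A non-torsion class}
In degree $4$, the restrictions of $D$ and $\xi$ to $\Gamma_A$ are usually independent in $\Pic(\Gamma_A)\otimes\qq$. This lets us work directly on $\Hp_{4,g}$.

\begin{lem}\label{nontors}
Let $g\geq 3$. For a very general point $(C,A)$ of $\Hp_{3,g}$, the degree zero class $(2g-2)A-3K_C$ is not torsion.
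\end{lem}
\begin{proof}
This class is defined at every point of the irreducible stack $\G_3$. For each $n\geq1$, the locus where it is killed by $n$ is closed, and it suffices to show that this locus is proper. Take $C$ hyperelliptic with involution $\iota$, and take $A=g^1_2+q$. The class is then $(g-1)(q-\iota q)$, which is a nonconstant function of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}(1)]
Let $g\geq 4$. Choose a non-hyperelliptic trigonal curve $(C,A)$ and a chart $B$ containing it. Let $Y$ be the component of $(\G_4)_B$ containing $\Gamma=\Gamma_A$, and let $F$ be the fiber containing $\Gamma$. We take $D$ to be the base point divisor in $Y$, and restrict $D^\circ$ to its component containing $\Gamma$. We apply Proposition \ref{crit} with
\[
\Lambda=\zz\xi\oplus\zz D,\qquad P=(g-4)\xi+(2g-2)D,\qquad Q=\xi,
\]
and with $\chi$ the coefficient of $D$. By Lemma \ref{bp}, we have $D\cdot\Gamma=8-2g\leq0$, which gives (b). The same lemma gives
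\begin{equation}\label{Pres}
P|_{\Gamma_A}=2\big((2g-2)A-3K_C\big),
\end{equation}
so $P\cdot\Gamma=0$.

We check that $P|_F$ is nef. It has nonnegative degree on curves not contained in $D$, because $\xi|_F$ is ample. Since $C$ is not hyperelliptic, it has finitely many pencils $A'$ of degree $3$ by the theorems of Clifford and Martens \cite{ACGH}, and all are base point free. Hence $D\cap F$ is a finite union of curves $\Gamma_{A'}$, and $P$ has degree zero on each. This proves (a).

Suppose $M$ is as in (c). Then $M$ is trivial on a general curve of the family $D^\circ$. It is also a rational multiple of $P$, because $M\cdot\Gamma=0$. By \eqref{Pres} and Lemma \ref{nontors}, we must have $M=0$.

We conclude that $R(U;\xi)$ is not finitely generated. Since $U$ is a component of $(\Hp_{4,g})_B$, Lemma \ref{chart} shows that $\Hp_{4,g}$ is not Cox finite.
\end{proof}

\begin{rem}
When $g=4$, the fiber $F$ is the symmetric square of $C$, and the normal bundle of $\Gamma_A$ in $F$ is the difference of the two trigonal pencils. This is the class that governs finite generation in \cite{ALP}.
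\end{rem}

\subsection{The trigonal construction}
For $\Hd_{4,g}$, a reduction to degree $3$ also covers genus $2$ and $3$.

\begin{proof}[Proof of Theorem \ref{main} when $k=4$]
Let $g\geq2$. Start with a triple cover $C\to\pp^1$ of genus $g+1$ and a connected \'etale double cover $\widetilde C\to C$. The fibers of the triple cover give a map $\pp^1\to\Sym^3C$. Dividing
\[
\pp^1\times_{\Sym^3C}\Sym^3\widetilde C
\]
by the involution of $\widetilde C$ gives a smooth connected degree $4$ cover of $\pp^1$ of genus $g$. By Recillas' theorem, this is a bijection onto the degree $4$ covers that have an unramified point in every fiber \cite{Rec}, \cite[Section 2]{Do}.

Let $\mathscr R$ be a component of the finite \'etale cover of $\Hd_{3,g+1}$ given by the nonzero $2$-torsion points of the Jacobian. The construction works in families, so it defines an injective morphism from the coarse space of $\mathscr R$ to $H^\dagger_{4,g}$. Both are normal varieties of dimension $2g+6$. By Zariski's main theorem, the morphism is an open embedding.

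If $\Hd_{4,g}$ were Cox finite, Lemma \ref{basic} would show that $\mathscr R$ is Cox finite, and then that $\Hd_{3,g+1}$ is. This contradicts Section \ref{trigonal}.
\end{proof}

\section{Pentagonal and higher}\label{pentagonal}
For $k\geq5$, we let eight branch points collide so that a genus $2$ piece of the cover splits off. We first study the moduli space of these pieces, and then show that it is a local model for the Hurwitz space.

\subsection{Genus $2$ tails}
Suppose a function has expansion $cz^{-n}+\cdots$ in a local coordinate $z$ at a point $y$ of a curve $C$. Its \emph{leading coefficient} is $c(\partial/\partial z)^n\in (T_yC)^{\otimes n}$.

Let $\T$ be the moduli space of triples $(C,v,h)$, where $C$ has genus $2$, $v$ is a nonzero tangent vector at a point $y\in C$, and $h\in H^0(C,\O(5y))$ has leading coefficient $v^5$. Such a triple has no automorphisms. The space $\T$ is an affine bundle of rank $3$ over the space of pairs $(C,v)$, so it is smooth and irreducible of dimension $8$. The finite branch points of $h$ define a quasi-finite morphism
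\[
\beta:\T\longrightarrow\Sym^8\Aff^1=\Aff^8.
\]
The action $(v,h)\mapsto(tv,t^5h)$ of $\Gm$ grades $\O(\T)$. The coordinates of $\beta$ are homogeneous of positive degree.

For $n\geq3$, let $W_n$ be the vector bundle on $C$ with fiber $H^0(C,\O(ny))/\cc$ at $y$. It has rank $n-2$. Write $K=K_C$. For $n=4,5$, the leading coefficient gives an exact sequence
\begin{equation}\label{Wn}
0\longrightarrow W_{n-1}\longrightarrow W_n\longrightarrow K^{-n}\longrightarrow0.
\end{equation}

\begin{lem}\label{W}
The bundle $W_4\otimes K^5$ is trivial. Thus $\F:=W_5\otimes K^5$ is an extension
\[
0\longrightarrow\O_C^{\oplus2}\longrightarrow\F\longrightarrow\O_C\longrightarrow0.
\]
For general $C$, the two components $\alpha_1,\alpha_2\in H^1(C,\O_C)$ of its class are linearly independent.
\end{lem}
\begin{proof}
We first show that \eqref{Wn} does not split. A splitting assigns to each nonzero $v\in T_yC$ a function $h$ with leading coefficient $v^n$, up to an additive constant. Let $z_v=h^{-1/n}$, normalized by $dz_v(v)=1$. The class of $z_v$ in $\mathfrak m_y/\mathfrak m_y^3$ does not depend on the constant, and $z_{tv}=t^{-1}z_v$ in this quotient. We obtain a splitting of $\mathfrak m_y/\mathfrak m_y^3\to\mathfrak m_y/\mathfrak m_y^2$ that is holomorphic in $y$. Differentiation identifies the source with the bundle of $1$-jets of $K$. So $K$ has a holomorphic connection, which is impossible since $\deg K\neq0$.

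The bundle $W_3$ is the kernel of the surjection from the bundle of polar parts of order at most $3$ onto $H^1(C,\O_C)\otimes\O_C$. Taking determinants gives a canonical isomorphism
\[
W_3\cong K^{-6}\otimes\det H^0(C,K).
\]
The hyperelliptic involution $\iota$ acts trivially on $\det H^0(C,K)$. Hence $W_4\otimes K^5$ is an extension of $K$ by $K^{-1}$ whose class in $H^1(C,K^{-2})$ is nonzero and $\iota$-invariant. The same is true of the evaluation sequence
\[
0\longrightarrow K^{-1}\otimes\det H^0(C,K)\longrightarrow H^0(C,K)\otimes\O_C\longrightarrow K\longrightarrow0.
\]
The invariant part of $H^1(C,K^{-2})$ is dual to that of $H^0(C,K^3)$. If $C$ is given by $u^2=f(x)$, the latter is spanned by $u\,(dx/u)^3$. The two extension classes are therefore proportional, and $W_4\otimes K^5$ is trivial.

The span of $\alpha_1,\alpha_2$ is nonzero by the first paragraph, and it is invariant under $\Aut(C)$. Consider the curve $u^2=x^6+1$. Multiplying $x$ by a primitive sixth root of unity acts on $dx/u$ and $x\,dx/u$ with distinct eigenvalues, and $(x,u)\mapsto(1/x,u/x^3)$ exchanges the eigenlines. So $\Aut(C)$ acts irreducibly on $H^1(C,\O_C)$, and $\alpha_1,\alpha_2$ are independent for this curve. Independence is an open condition.
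\end{proof}

\begin{prop}\label{tail}
The ring $\O(\T)$ is nonnegatively graded and is not finitely generated.
\end{prop}
\begin{proof}
Let $B$ be a chart over the affine variety $M_2$. The bundles above are defined on the universal curve $\Cp_B$. Let $Y$ be the bundle of lines in $\F$, and let $D\subset Y$ be the bundle of lines in $W_4\otimes\omega^5$. Then $\O(D)=\O_Y(1)$. By Lemma \ref{W}, the bundle $W_4\otimes\omega^5$ is pulled back from $B$. Hence $D^\circ:=D$ is fibered by curves $\Gamma=C\times\{\mathrm{pt}\}$, and $D\cdot\Gamma=0$.

A point of $U=Y\smallsetminus D$, together with a nonzero tangent vector $v$, determines $h$ up to an additive constant. The constant is fixed by the sum $\sigma$ of the finite branch points. Therefore
\begin{equation}\label{OT}
\O(\T_B)=R(U;\omega)[\sigma],
\end{equation}
where sections of $\omega^l$ have degree $l$ and $\sigma$ has degree $5$. On each curve $C$, the bundle $\Sym^n\F^\vee$ is an iterated extension of trivial bundles. So $\Sym^n\F^\vee\otimes K^l$ has no nonzero sections for $l<0$, and the grading is nonnegative.

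Now apply Proposition \ref{crit} with $\Lambda=\zz\omega\oplus\zz D$, $P=D$, $Q=D+\omega$, and $\chi$ the coefficient of $D$. The bundle $\F^\vee$ is nef on each curve, which gives (a), and (b) is clear. The classes of degree zero on $\Gamma$ are the multiples $nD$. For (c), we must show that a section of $nD$ vanishes on $D$ if $n\neq0$. We may assume $n>0$ and restrict to the fiber over a general curve $C$.

The restriction of the section to $D=C\times\pp^1$ is a binary form $\phi(x_1,x_2)$ of degree $n$ with constant coefficients. Let $t\in H^0(C,\F^\vee)$ be the equation of $D$. Local lifts of $x_i$ to $\F^\vee$ differ by $t$ times a cocycle representing $\pm\alpha_i$. So the obstruction to lifting $\phi$ modulo $t^2$ is, up to sign,
\[
\alpha_1\otimes\frac{\partial\phi}{\partial x_1}+\alpha_2\otimes\frac{\partial\phi}{\partial x_2}\in H^1(C,\O_C)\otimes\Sym^{n-1}\cc^2.
\]
This must vanish. By Lemma \ref{W}, both partial derivatives are zero, so $\phi=0$.

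Thus $R(U;\omega)$ is not finitely generated. By \eqref{OT} and Lemma \ref{chart}, neither is $\O(\T)$.
\end{proof}

\subsection{Gluing}
Let $k\geq5$ and $g\geq2$. Fix a reduced divisor $\Sigma\subset\pp^1\smallsetminus\{0\}$ of degree $b-8$, and put
\[
x_0:=8\cdot 0+\Sigma\in\pp^b.
\]

\begin{prop}\label{glue}
If $Z\subset\pp^b$ is an affine open neighborhood of $x_0$, then $\O(\br^{-1}(Z))$ is not finitely generated.
\end{prop}
\begin{proof}
Write $H=H^\dagger_{k,g}$. Let $\overline H$ be the normalization of $\pp^b$ in the function field of $H$, and let $\overline\T$ be the normalization of $\Aff^8$ in that of $\T$. By Zariski's main theorem, $H\subseteq\overline H$ and $\T\subseteq\overline\T$ are open. The ring $\O(\overline\T)$ is a graded domain, finite over the positively graded ring $\O(\Aff^8)$. It is therefore nonnegatively graded, with $\cc$ in degree zero. Let $\mathfrak m$ be its ideal of elements of positive degree, and let $o\in\overline\T$ be the corresponding point.

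\emph{Step 1: the gluing map.} Scale the coordinate $t$ on $\pp^1$ so that $\Sigma$ lies outside the closed unit disc. We have
\[
b-8=4+2(k-5)+2(g-2).
\]
Take the transpositions $(12),(23),(34),(45)$, followed by two copies of $(1j)$ for each $6\leq j\leq k$, followed by $2(g-2)$ copies of $(12)$. They generate $S_k$, and their product is a $5$-cycle. They define a connected degree $k$ cover $C'\to\pp^1$ of genus $g-2$. It is simply branched over $\Sigma$, and its only other ramification is a point of index $5$ over $0$.

Let $\Omega'$ be a small polydisc of reduced divisors around $\Sigma$. Moving the branch points deforms $C'$ over $\Omega'$ without changing it over the unit disc. There it consists of $k-5$ trivial sheets and a disc with a fixed coordinate $w$, where $w^5=t$.

Let $\Omega\subset\Aff^8$ be the set of divisors supported in $|t|<1/2$. For $(C,v,h)\in\beta^{-1}(\Omega)$, the locus $|h|>1/2$ is a disc around the pole. On it, $h$ has a unique fifth root with leading coefficient $v$, which we also call $w$. Replace the disc $|w|<1$ in $C'$ by the surface $\{|h|<1\}\subset C$, using $w$ to glue along $1/2<|t|<1$. The result is a smooth cover of degree $k$ and genus $g$. This defines a holomorphic map
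\[
\gamma:\beta^{-1}(\Omega)\times\Omega'\longrightarrow H
\]
over the open subset $\Omega\times\Omega'\subset\pp^b$.

The map $\gamma$ is injective. Indeed, an isomorphism between two glued covers restricts to an automorphism of the deformed cover $C'$ over $|t|>1/2$, and this extends to all of $C'$. The extension fixes a point of index $5$ and a point of index $2$. Its order divides both $5$ and $2$, so it is trivial. The isomorphism therefore preserves $w$, and it identifies the two triples $(C,v,h)$.

\emph{Step 2: the local model.} Over the reduced divisors in $\Omega\times\Omega'$, the source and target of $\gamma$ are finite covering spaces. There, $\gamma$ is an isomorphism onto a union of components. A finite normal analytic cover is determined by its restriction to the complement of a hypersurface. So $\gamma$ extends to an open embedding
\[
\bar\gamma:\overline\T|_\Omega\times\Omega'\longrightarrow\overline H.
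\]

We claim that $\bar\gamma^{-1}(H)=\beta^{-1}(\Omega)\times\Omega'$. Let $\alpha\in H$ lie in the image of $\bar\gamma$. It is a limit of glued covers. In a family of smooth covers with branch divisors in $\Omega\times\Omega'$, the preimages of the closed unit disc form a differentiable fiber bundle. The restrictions over $|t|>1/2$ form a topologically locally trivial family of branched covers. Hence $\alpha$ agrees with a deformation of $C'$ over $|t|>1/2$. Over the unit disc, it consists of $k-5$ trivial sheets and a genus $2$ surface with one boundary circle. Capping this circle with the disc $|w|^5>1/2$ gives a point of $\beta^{-1}(\Omega)$ from which $\alpha$ is obtained by gluing. Since $\bar\gamma$ is injective, the claim follows.

\emph{Step 3: finite generation.} The point $\bar\gamma(o,\Sigma)$ lies over $x_0$. Let $\widehat A$ be the completed local ring of $\overline H$ there. By Step 2, it is also the completed local ring of $\overline\T\times\Aff^{b-8}$ at $(o,0)$. Moreover, $H$ and $\T$ have the same preimage $\widehat U$ in $\Spec\widehat A$. Flat base change gives
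\[
\O(\br^{-1}(Z))\otimes_{\O(\overline H|_Z)}\widehat A\;\cong\;\O(\widehat U)\;\cong\;\O(\T)\otimes_{\O(\overline\T)}\widehat A.
\]
Suppose $\O(\br^{-1}(Z))$ is finitely generated. Tensoring with the residue field of $\widehat A$ shows that $\O(\T)/\mathfrak m\O(\T)$ is finitely generated. Lift finitely many homogeneous generators to $\O(\T)$, and let $R'$ be the $\O(\overline\T)$-subalgebra they generate. Then
\[
\O(\T)=R'+\mathfrak m\O(\T).
\]
Since $\O(\T)$ is nonnegatively graded, induction on the degree gives $\O(\T)=R'$. This contradicts Proposition \ref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $k\geq5$]
Let $g\geq 2$. By Proposition \ref{glue}, $\Hd_{k,g}$ has an open substack that is not Cox finite. Now apply Lemma \ref{basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}(2)]
The condition $k+g\geq10$ says that $8<b/2$. Hence $x_0$ is a stable point for the action of $\PGL_2$ on $\pp^b$. Choose $\Sigma$ general, so that $x_0$ has trivial stabilizer. The stable points with trivial stabilizer form an open set, which is a $\PGL_2$-torsor over its quotient variety.

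Let $Z_0$ be an affine neighborhood of the image of $x_0$ in this quotient. Its preimage $Z\subset\pp^b$ is affine. Let $X\subset\Hp_{k,g}$ be the open substack lying over $Z_0$. Then $\br^{-1}(Z)=X\times_{Z_0}Z$, so
\[
\O(\br^{-1}(Z))=\O(X)\otimes_{\O(Z_0)}\O(Z).
\]
By Proposition \ref{glue}, the ring $\O(X)$ is not finitely generated. Lemma \ref{basic}(2) shows that $\Hp_{k,g}$ is not Cox finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} E. Arbarello, M. Cornalba, and P. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, \emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem{AM} E. Arbarello and G. Mondello, \emph{Two remarks on the Weierstrass flag}, arXiv:1204.6669.

\bibitem{ALP} M. Artebani, A. Laface, and G. P. Pirola, \emph{About the semiample cone of the symmetric product of a curve}, arXiv:1502.00298.

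\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BV} M. Bolognesi and A. Vistoli, \emph{Stacks of trigonal curves}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3365--3393.

\bibitem{Br} L. Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem{CL} S. Canning and H. Larson, \emph{The integral Picard groups of low-degree Hurwitz spaces}, arXiv:2110.14727.

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{$\overline{M}_{0,n}$ is not a Mori dream space}, Duke Math. J. \textbf{164} (2015), 1641--1667.

\bibitem{D1} A. Deopurkar, \emph{Compactifications of Hurwitz spaces}, arXiv:1206.4535.

\bibitem{D2} A. Deopurkar, \emph{Modular compactifications of the space of marked trigonal curves}, arXiv:1206.4503.

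\bibitem{Do} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. \textbf{136} (1992), 55--125.

\bibitem{Fu} W. Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem{Gr} F. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{Ha} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{H14} \emph{Hilbert's 14th problem for $\Ga\times\Ga$}, preprint, arXiv:2612.09366.

\bibitem{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem{Mi} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. \textbf{107} (1985), 1123--1158.

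\bibitem{Ok} S. Okawa, \emph{On images of Mori dream spaces}, Math. Ann. \textbf{364} (2016), 1315--1342.

\bibitem{Pa} A. Patel, \emph{Special codimension one loci in Hurwitz spaces}, arXiv:1508.06016.

\bibitem{Rec} S. Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana \textbf{19} (1974), 9--13.

\bibitem{Rees} D. Rees, \emph{On a problem of Zariski}, Illinois J. Math. \textbf{2} (1958), 145--149.

\bibitem{Za} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962), 560--615.

\end{thebibliography}
\end{document}
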